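\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\HH}{\mathbb H}
\newcommand{\PP}{\mathbb P}
\newcommand{\dd}{\mathrm d}
\newcommand{\Ob}{\overline\Omega}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{Morse homology for the degenerate $p$-Laplacian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We develop Morse theory for the subcritical Dirichlet problem $-\Delta_pu=g(x,u)+h$, $p>2$, in every dimension, without regularizing the operator and without sign or symmetry assumptions on the solutions. We prove that, for a uniformly dense set of forcing terms $h$, all solutions are non-degenerate and have finite Morse index. Under the Cerami condition, the Morse relations therefore hold and Morse homology is defined. If $g$ does not depend on $x$, the same is true for almost every $h\in C^1$ without critical points. These results cannot come from a Sard--Smale theorem on the energy space: we show that $-\Delta_pu=u+h$ has infinitely many solutions for a residual set of $h$, in $W^{-1,p'}$ and in every $L^r$, $2\le r<\infty$.
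\end{abstract}

\maketitle

\section{Introduction}

Fix $p>2$ and a bounded open set $\Omega\subset\R^n$, $n\ge2$, whose boundary is of class $C^{1,\beta}$ for some $\beta>0$. On $X:=W^{1,p}_0(\Omega)$, with the norm $\|u\|:=\|\nabla u\|_p$, we study the functionals
\begin{equation}\label{eq:f}
f_h(u):=\int_\Omega\Psi(\nabla u)\,\dd x-\int_\Omega G(x,u)\,\dd x-\int_\Omega hu\,\dd x,
\end{equation}
where $G(x,s):=\int_0^sg(x,t)\,\dd t$. Their critical points are the weak solutions of
\begin{equation}\label{eq:bvp}
\begin{cases}
-\dv\big[\nabla\Psi(\nabla u)\big]=g(x,u)+h&\text{in }\Omega,\\
u=0&\text{on }\partial\Omega.
\end{cases}
\end{equation}
The main example is $\Psi(\xi)=\frac1p|\xi|^p$, which gives the $p$-Laplacian. With $p^*:=\frac{np}{n-p}$ for $p<n$ and $p^*:=+\infty$ otherwise, our standing assumptions are the following.
\begin{itemize}
\item[$(\Psi)$] $\Psi\in C^2(\R^n)$, $\Psi(0)=0$, $\nabla\Psi(0)=0$, and for some $\mu_1,\mu_2>0$
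\[
\mu_1|\xi|^{p-2}|\eta|^2\le\Psi''(\xi)[\eta,\eta]\le\mu_2|\xi|^{p-2}|\eta|^2,\quad\forall\xi,\eta\in\R^n.
\]
\item[$(g)$] $g\in C^1(\Ob\times\R)$ and $|\partial_sg(x,s)|\le c(1+|s|^q)$, with $c>0$ and $0\le q<p^*-2$.
\end{itemize}
To treat unbounded families of solutions we will sometimes add:
\begin{itemize}
\item[$(g')$] $\nabla_xg$ is bounded on each of the sets $\{|g|\le M\}$, $M>0$.
\end{itemize}
This is automatic if $g$ is independent of $x$, or if $|g(x,s)|\to\infty$ uniformly as $|s|\to\infty$.

Morse theory for \eqref{eq:f} is well understood when $|\xi|^{p-2}$ in $(\Psi)$ is replaced by $(\kappa^2+|\xi|^2)^{(p-2)/2}$ with $\kappa>0$, as happens for $\Delta_p+\Delta$. The linearized equation is then uniformly elliptic. Cingolani and Vannella used this to compute critical groups \cite{CV1} and to prove perturbation results of Marino--Prodi type \cite{CV2}. Asselle, Cingolani and Starostka \cite{ACS}, extending \cite{AS}, constructed Morse homology; see \cite{ACS2} for strongly indefinite systems. They work with the following notion, inspired by \cite{AM}.

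\begin{dfn}\label{def:nondeg}
A critical point $u$ of $f\in C^1(X)$ is \emph{non-degenerate} if $\dd f(u+w)[Lw]<0$ for all small $w\neq0$, where $L$ is some bounded linear operator on $X$ with no spectrum on $i\R$. If this holds at every critical point, $f$ is a \emph{Morse function}.
\end{dfn}

The $p$-Laplacian itself corresponds to $\kappa=0$ and is not covered by these results. Its linearization at $u$ loses ellipticity on
\[
Z_u:=\{x\in\Ob:\nabla u(x)=0\},
\]
a set which is never empty and about which little is known for $n\ge3$. This is a real obstruction. Consider
\begin{equation}\label{eq:model}
-\Delta_pu=u+h\quad\text{in }\Omega,\qquad u=0\quad\text{on }\partial\Omega.
\end{equation}
For $h=0$, the second differential at $u=0$ is minus the $L^2$-product, so the Morse index is infinite. Moreover $0$ is a limit of other solutions, by Clark's theorem \cite{Cl}.

For $\kappa=0$ and $p>2$, the available theory concerns special solutions. It covers the trivial solution \cite{CDV,PAO}, radial solutions \cite{AP,CDS}, the first eigenfunction \cite{T}, and positive solutions of equations with positive right-hand side. In the last case the weighted inequalities of Damascelli and Sciunzi \cite{DS} lead to a spectral theory \cite{CES}, and Cingolani, Degiovanni and Sciunzi \cite{CDS} estimated the critical groups in terms of the Morse index. Morse homology, however, involves all solutions at once. To our knowledge, it was not known whether $f_h$ can be made a Morse function by a small change of $h$, or even whether all solutions can be made isolated. We prove that this is the case.

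For $u\in X\cap C^1(\Ob)$, a class containing all solutions with bounded $h$, we set
\[
Q_u[v,w]:=\int_\Omega\Psi''(\nabla u)[\nabla v,\nabla w]\,\dd x,\quad
H_u[v,w]:=Q_u[v,w]-\int_\Omega\partial_sg(x,u)vw\,\dd x.
\]
Let $\HH_u\subset L^2(\Omega)$ be the completion of $X$ for the norm $\|w\|_{\HH}^2:=Q_u[w,w]+\|w\|_2^2$. Both forms extend to $\HH_u$. The \emph{Morse index} $m(u)$ is the supremum of the dimensions of subspaces on which $H_u$ is negative definite.

\begin{dfn}
We call $u$ \emph{tame} if the embedding $\HH_u\hookrightarrow L^2(\Omega)$ is compact, and \emph{regular} if in addition $H_u$ has trivial kernel in $\HH_u$. A forcing term $h\in C(\Ob)$ is \emph{regular} if all solutions of \eqref{eq:bvp} are regular.
\end{dfn}

Our main result is the following.

\begin{thm}\label{thm:main}
Assume $(\Psi)$ and $(g)$. Every regular solution of \eqref{eq:bvp} is non-degenerate and has finite Morse index. Moreover:
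\begin{itemize}
\item[(i)] If $(g')$ holds, the regular forcing terms are dense in $C(\Ob)$. In particular, $f_h$ is a Morse function for a dense set of $h\in C(\Ob)$.
\item[(ii)] For every $R>0$, the functions $h\in C^\infty(\Ob)$ such that all solutions with $\|u\|_\infty\le R$ are regular are dense in $C(\Ob)$.
\end{itemize}
\end{thm}

Under a condition which involves only the data, density improves to full measure. ``Almost every'' is defined in Section \ref{sec:sard}; it is meant in a sense stronger than prevalence \cite{HSY}.

\begin{thm}\label{thm:ae}
Assume $(\Psi)$ and $(g)$. Almost every $h\in C^1(\Ob)$ which satisfies
\begin{equation}\label{eq:nonflat}
|g(x,s)+h(x)|+|\nabla_xg(x,s)+\nabla h(x)|>0,\quad\forall(x,s)\in\Ob\times\R,
\end{equation}
is regular. If $g$ is independent of $x$, there are regular $h$ arbitrarily close to $0$ in $C^\infty(\Ob)$.
\end{thm}

Recall that $f_h$ satisfies the Cerami condition if every sequence along which $f_h$ is bounded and $(1+\|u\|)\|\dd f_h(u)\|\to0$ has a convergent subsequence. We write $f_h^a:=\{f_h\le a\}$.

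\begin{thm}\label{thm:homology}
Let $h$ be regular, let $f_h$ satisfy the Cerami condition, and let $a<b$ be real numbers which are not critical values. Then $f_h^{-1}([a,b])$ contains finitely many critical points $u_1,\dots,u_N$, and
\[
\sum_{i=1}^Nt^{m(u_i)}=\sum_{j\ge0}\dim H_j(f_h^b,f_h^a;\Z_2)\,t^j+(1+t)P(t)
\]
for a polynomial $P$ with non-negative integer coefficients. The Morse homology generated by the critical points above the level $a$ is defined, and is isomorphic to $H_*(X,\{f_h<a\};\Z_2)$.
\end{thm}

We also obtain a count of solutions in the nonlinear Fredholm alternative.

\begin{cor}\label{cor:fredholm}
If $\lambda$ is not a Dirichlet eigenvalue of $-\Delta_p$, then for a uniformly dense set of smooth $h$ the number of solutions $u\in X$ of $-\Delta_pu=\lambda|u|^{p-2}u+h$ is finite and odd.
\end{cor}

For $p=2$, such statements follow from the Sard--Smale theorem \cite{Sm} and hold for a residual set of $h$. In \cite[Remark 3.1]{ACS} it is asked, for $\kappa>0$, whether genericity can be proved directly in the Banach space. For $\kappa=0$, the conclusion of the Sard--Smale theorem is false there.

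\begin{thm}\label{thm:baire}
Let $Y=X^*$, or $Y=L^r(\Omega)$ with $2\le r<\infty$. Problem \eqref{eq:model} has finitely many solutions for a dense set of $h\in Y$, and infinitely many for a residual set of $h\in Y$.
\end{thm}

The proof of Theorem \ref{thm:main} uses no information on the size or shape of $Z_u$. In Section \ref{sec:compact} we show that a solution is tame if its right-hand side is non-zero, or increases at a positive rate in some direction, near each point of $Z_u$. In the second case a derivative of $u$ is a small strict supersolution of the linearized principal part. Section \ref{sec:nondeg} proves that regular solutions are non-degenerate, and Section \ref{sec:sard} proves a Sard theorem for tame solutions. Non-tame solutions are removed in Section \ref{sec:density}. Adding a steep sawtooth to $h$ confines the failure of our criterion to finitely many points, and we then lower by induction the number of these points at which a single solution can fail it. Section \ref{sec:homology} contains the consequences, and Section \ref{sec:baire} the proof of Theorem \ref{thm:baire}.

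\begin{rmk}
We do not know whether the regular forcing terms are residual in $C(\Ob)$, or dense in $C^1(\Ob)$. Since we perturb by a forcing term, we make no claim about the spectrum of $-\Delta_p$.
\end{rmk}

\section{The second differential and compactness}\label{sec:compact}

The symbols $\lesssim$, $\gtrsim$ and $\simeq$ hide positive multiplicative constants. We use two classical regularity results.
\begin{itemize}
\item[(R1)] If $h\in L^\infty$, every solution of \eqref{eq:bvp} is bounded in terms of $\|u\|$ and $\|h\|_\infty$; see \cite[Chapter 4]{LU}.
\item[(R2)] For every $M$, the functions $u\in X$ with $\|\dv[\nabla\Psi(\nabla u)]\|_\infty\le M$ form a bounded subset of $C^{1,\alpha}(\Ob)$, for some $\alpha>0$; see (R1) and \cite{L}.
\end{itemize}
Let $S_R(h)$ be the set of solutions of \eqref{eq:bvp} with $\|u\|_\infty\le R$. From (R2) and the Arzel\`a--Ascoli theorem we get the following.

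\begin{lem}\label{lem:closed}
Let $(h_i)$ be bounded in $L^\infty$, let $h_i\to h$ in $L^1$, and let $u_i\in S_R(h_i)$. Then a subsequence of $(u_i)$ converges in $C^1(\Ob)$ to an element of $S_R(h)$.
\end{lem}

Since $\int_0^1|\xi+s\eta|^{p-2}\,\dd s\simeq(|\xi|+|\eta|)^{p-2}$, there is $c_0\in(0,1]$ such that
\begin{equation}\label{eq:mono}
\big(\nabla\Psi(\xi+\eta)-\nabla\Psi(\xi)\big)\cdot\eta\ge c_0\big(\Psi''(\xi)[\eta,\eta]+|\eta|^p\big),\quad\forall\xi,\eta\in\R^n.
\end{equation}
Together with $(g)$, this shows that $\dd f_h:X\to X^*$ is of class $(S)_+$, so that the Browder--Skrypnik degree \cite{Sk} is available.

Let $u\in X\cap C^1(\Ob)$. As $\|w\|_\HH\lesssim\|w\|$, the space $C_c^\infty(\Omega)$ is dense in $\HH_u$. The natural map $\HH_u\to L^2(\Omega)$ is injective, as claimed in the introduction. Indeed, if $(w_i)\subset X$ is Cauchy in $\HH_u$ and tends to $0$ in $L^2$, then $\nabla w_i\to0$ in $L^2_{\rm loc}(\Omega\setminus Z_u)$. So the $L^2$-limit of $|\nabla u|^{(p-2)/2}\nabla w_i$ vanishes both on $Z_u$ and outside it.

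\begin{thm}\label{thm:compact}
Let $u\in X$ solve $-\dv[\nabla\Psi(\nabla u)]=F\in C(\Ob)$. Assume that every point of $Z_u$ is the center of an open ball $B$ on which, for some $c>0$, one of the following holds:
\begin{itemize}
\item[(a)] $F\ge c$ on $B\cap\Omega$, or $F\le-c$ on $B\cap\Omega$;
\item[(b)] $\partial_eF\ge c$ on $B\cap\Omega$ in the sense of distributions, for some unit vector $e$.
\end{itemize}
Then $u$ is tame.
\end{thm}

Alternative (a) is the situation of \cite{DS,T}. It is (b) that allows $F$ to change sign on $Z_u$. The equation for $\partial_eu$, which is also the starting point of \cite{DS}, will be combined here with Picone's inequality.

\begin{proof}
\textbf{Claim.} For each ball $B$ as above there is a constant $C$ with the following property. If $0<\delta\le1$, $w\in C_c^\infty(B\cap\Omega)$, and $|\nabla u|<\delta$ on $\supp w$, then
\begin{equation}\label{eq:hardy}
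\|w\|_2^2\le C\delta\,Q_u[w,w].
\end{equation}

In case (a) we test the equation with $w^2$. Since $|\nabla\Psi(\xi)|\lesssim|\xi|^{p-1}$,
\[
c\|w\|_2^2\le2\int_\Omega|w|\,|\nabla\Psi(\nabla u)|\,|\nabla w|\,\dd x\lesssim\delta^{p/2}\|w\|_2\,Q_u[w,w]^{1/2},
\]
which gives \eqref{eq:hardy}.

In case (b), choose an open set $W$ with $\supp w\subset W\Subset B\cap\Omega\cap\{|\nabla u|<\delta\}$. For small $t>0$ and $x\in W$ put
\begin{align*}
v_t(x)&:=\delta+\frac{u(x+te)-u(x)}t,\\
A_t(x)&:=\int_0^1\Psi''\big((1-s)\nabla u(x)+s\nabla u(x+te)\big)\,\dd s.
\end{align*}
Then $v_t\in C^1(W)$, $0<v_t<2\delta$, and weakly in $W$
\[
-\dv(A_t\nabla v_t)=\frac{F(\cdot+te)-F}t\ge c.
\]
We test with $w^2/v_t$. Since $A_t$ is symmetric and non-negative, with $\eta:=w\nabla v_t/v_t$ we obtain
\[
\frac c{2\delta}\|w\|_2^2\le\int_W\big(2A_t[\eta,\nabla w]-A_t[\eta,\eta]\big)\,\dd x\le\int_WA_t[\nabla w,\nabla w]\,\dd x.
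\]
As $t\to0$, $A_t\to\Psi''(\nabla u)$ uniformly on $W$. The claim follows.

\smallskip
Cover the compact set $Z_u$ by finitely many such balls $B_i$, and fix $\chi_i\in C_c^\infty(B_i)$ with $\sum\chi_i=1$ near $Z_u$. Given $\delta\in(0,1]$, choose a smooth $\zeta:\R^n\to[0,1]$, equal to $1$ near $Z_u$, such that $|\nabla u|<\delta$ and $\sum\chi_i=1$ on $\Ob\cap\supp\zeta$. Choose also a smooth $\vartheta$ which vanishes near $Z_u$ and equals $1$ on $\supp(1-\zeta)$.

For $w\in C_c^\infty(\Omega)$, applying \eqref{eq:hardy} to each $\chi_i\zeta w$ gives $\|\zeta w\|_2^2\le C\delta\|\zeta w\|_\HH^2$. Since $\vartheta=1$ wherever $\zeta\ne1$ or $\nabla\zeta\ne0$, it follows that
\[
\|w\|_2^2\le C\delta\|w\|_\HH^2+C_\delta\|\vartheta w\|_2^2,
\]
with $C$ independent of $\delta$. By density this holds on $\HH_u$. The map $w\mapsto\vartheta w$ is bounded from $\HH_u$ to $W_0^{1,2}(\Omega)$, because $|\nabla u|$ is bounded away from zero on $\Ob\cap\supp\vartheta$. Hence, if $w_i\rightharpoonup0$ in $\HH_u$, Rellich's theorem gives $\limsup\|w_i\|_2^2\lesssim\delta$. As $\delta$ is arbitrary, the embedding is compact.
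\end{proof}

\section{Regular solutions and non-degeneracy}\label{sec:nondeg}

Let $u$ be a regular solution of \eqref{eq:bvp}. The form $H_u$ is represented on $\HH_u$ by a compact self-adjoint perturbation of the identity, so $m(u)<\infty$. By density, $H_u$ is negative definite on some subspace $X^-\subset C_c^\infty(\Omega)$ of dimension $m(u)$. Let $\HH^+$ be its $H_u$-orthogonal complement and $X^+:=X\cap\HH^+$. We obtain topological splittings
\[
\HH_u=X^-\oplus\HH^+,\qquad X=X^-\oplus X^+,\qquad w=w^-+w^+.
\]
By maximality of $X^-$, the form $H_u$ is non-negative on $\HH^+$. It is positive on $\HH^+\setminus\{0\}$, since by the Cauchy--Schwarz inequality a null vector would lie in the kernel.

\begin{thm}\label{thm:nondeg}
If $u$ is a regular solution of \eqref{eq:bvp}, there are $c,\delta>0$ such that
\begin{equation}\label{eq:lyap}
\dd f_h(u+w)[w^+-w^-]\ge c\big(\|w\|_\HH^2+\|w\|^p\big),\quad\forall\|w\|\le\delta.
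\end{equation}
In particular $u$ is isolated and non-degenerate, with $Lw:=w^--w^+$.
\end{thm}

The operator $L$ has the same form as in \cite{ACS}. Unlike there, we do not estimate the second differential at nearby points. We only expand $\dd f_h$ at $u$, in the spirit of Tak\'a\v c's analysis of the first eigenfunction \cite{T}. For $w\in X$ set
\[
D(w):=\dd f_0(u+w)-\dd f_0(u),\qquad E(w):=\|w\|_\HH^2+\|w\|^p.
\]

\begin{lem}\label{lem:expand}
Fix $u\in X\cap C^1(\Ob)$ and $\psi\in C_c^\infty(\Omega)$, and write $t:=E(w)^{1/2}$. As $\|w\|\to0$,
\begin{align}
D(w)[\psi]&=H_u[w,\psi]+o(t),\label{eq:exp1}\\
D(w)[w]&\ge c_0t^2-C\|w\|_2^2+o(t^2),\label{eq:exp2}\\
D(w)[w]&\ge2tQ_u[w,\psi]-t^2Q_u[\psi,\psi]-\int_\Omega\partial_sg(x,u)w^2\,\dd x+o(t^2).\label{eq:exp3}
\end{align}
\end{lem}

\begin{proof}[Proof of Theorem \ref{thm:nondeg}]
Since $u$ is critical, $\dd f_h(u+w)=D(w)$. If \eqref{eq:lyap} fails, there are non-zero $w_i\to0$ in $X$ such that, with $t_i:=E(w_i)^{1/2}$,
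\begin{equation}\label{eq:contra}
\limsup_{i\to\infty}\,t_i^{-2}\big(D(w_i)[w_i]-2D(w_i)[w_i^-]\big)\le0.
\end{equation}
Along a subsequence, $v_i:=w_i/t_i$ converges to some $v$, weakly in $\HH_u$ and strongly in $L^2$. Also $v_i^-\to v^-$ in $X^-$. Applying \eqref{eq:exp1} to a basis of $X^-$, we get
\begin{equation}\label{eq:minus}
t_i^{-2}D(w_i)[w_i^-]\to H_u[v,v^-]=H_u[v^-,v^-].
\end{equation}
Passing to the limit in \eqref{eq:exp3}, and then letting $\psi\to v$ in $\HH_u$, gives
\[
\liminf_{i\to\infty}t_i^{-2}D(w_i)[w_i]\ge H_u[v,v].
\]
Thus \eqref{eq:contra} implies $H_u[v^+,v^+]-H_u[v^-,v^-]\le0$, and so $v=0$. But then $\liminf t_i^{-2}D(w_i)[w_i]\ge c_0$ by \eqref{eq:exp2}, while the limit in \eqref{eq:minus} is zero. This contradicts \eqref{eq:contra}.
\end{proof}

\begin{cor}\label{cor:groups}
At a regular solution $u$, the critical group $C_j(f_h,u;\Z_2)$ is $\Z_2$ for $j=m(u)$ and zero otherwise. The degree of $\dd f_h$ on small balls around $u$ is $(-1)^{m(u)}$.
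\end{cor}

\begin{proof}
For $s\in[0,1]$ let $\varphi_s(w):=(1-s)f_h(u+w)+s(\|w^+\|^p-\|w^-\|^p)$. By \eqref{eq:lyap} we have $\dd\varphi_s(w)[w^+-w^-]\gtrsim\|w\|^p$, hence $\|\dd\varphi_s(w)\|\gtrsim\|w\|^{p-1}$, for $\|w\|\le\delta$. On this ball, $(\varphi_s)$ is therefore a $C^1$-continuous family of functionals which satisfy the Palais--Smale condition and have $0$ as their only critical point. Critical groups are constant along such a family \cite{CH}. Shrinking $w^+$ to zero deforms the pair $(\{\varphi_1\le0\},\{\varphi_1\le0\}\setminus\{0\})$ onto $(X^-,X^-\setminus\{0\})$. This proves the first assertion, over any field.

For a $C^1$-functional on a reflexive space with differential of class $(S)_+$, the local degree at an isolated critical point is the Euler characteristic of the critical groups \cite[Theorem 1.1]{CD}. This gives the second assertion.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:expand}]
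Put
\[
A_w:=\int_0^1\Psi''(\nabla u+s\nabla w)\,\dd s,\qquad\rho_w:=g(x,u+w)-g(x,u)-\partial_sg(x,u)w,
\]
so that for $v\in X$
\[
D(w)[v]=\int_\Omega\big(A_w[\nabla w,\nabla v]-\partial_sg(x,u)wv-\rho_wv\big)\,\dd x.
\]
Notice that $t\to0$ as $\|w\|\to0$.

\smallskip
\textbf{Claim 1.} $\|(A_w-A_0)\nabla w\|_1=o(t)$.

For $|\xi|\le\|\nabla u\|_\infty$ and $\eta\in\R^n$ let
\[
J:=|\nabla\Psi(\xi+\eta)-\nabla\Psi(\xi)-\Psi''(\xi)\eta|,\qquad I:=(|\xi|+|\eta|)^{p-2}|\eta|^2.
\]
By $(\Psi)$, $J\lesssim(|\xi|+|\eta|)^{p-2}|\eta|$. Let $0<\tau\le\sigma\le1$, and let $\omega$ be a modulus of continuity of $\Psi''$ on the ball of radius $\|\nabla u\|_\infty+1$. Then
\[
J\lesssim\begin{cases}
\tau^{-1}I&\text{if }|\eta|\ge\tau,\\
\sigma^{(p-2)/2}I^{1/2}&\text{if }|\eta|\le\tau,\ |\xi|\le\sigma,\\
\omega(\tau)\sigma^{-(p-2)/2}I^{1/2}&\text{if }|\eta|\le\tau,\ |\xi|\ge\sigma.
\end{cases}
\]
Choosing first $\sigma$ and then $\tau$, we get $J\le\epsilon I^{1/2}+C_\epsilon I$ for any $\epsilon>0$. For $\xi=\nabla u$ and $\eta=\nabla w$ we have $\int_\Omega I\,\dd x\lesssim t^2$, and the claim follows.

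\smallskip
\textbf{Claim 2.} $\|\rho_w\|_1=o(t)$ and $\|\rho_ww\|_1=o(t^2)$.

Fix $r$ with $\max\{p,q+2\}<r<p^*$. Given $\epsilon>0$, there is $\tau>0$ such that $|\rho_w|\le\epsilon|w|$ where $|w|\le\tau$. Where $|w|\ge\tau$, $(g)$ gives $|\rho_w|+|\rho_ww|\le C_\tau|w|^r$. It remains to note that $\|w\|_2\le t$ and $\|w\|_r^r\lesssim\|w\|^r=o(t^2)$.

\smallskip
The two claims give \eqref{eq:exp1}. Claim 2 and \eqref{eq:mono} give \eqref{eq:exp2}. For \eqref{eq:exp3} we integrate
\[
A_w[\nabla w,\nabla w]\ge2tA_w[\nabla w,\nabla\psi]-t^2A_w[\nabla\psi,\nabla\psi]
\]
and use both claims, together with $A_w\to A_0$ in $L^1$. This convergence follows from the continuity and growth of $\Psi''$.
\end{proof}

\section{A Sard theorem for tame solutions}\label{sec:sard}

Let $\Theta:=[-1,1]^\N$, and let $\PP$ be the completed product of the normalized Lebesgue measures. A \emph{probe} is a sequence $(\phi_j)_{j\ge1}\subset C(\Ob)$ with $\sum\|\phi_j\|_\infty<\infty$ whose span is dense in $L^2(\Omega)$. For $\theta\in\Theta$ we write $\phi_\theta:=\sum\theta_j\phi_j$.

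\begin{dfn}
A set $\mathcal N\subset C(\Ob)$ is \emph{negligible} if $\PP\{\theta:h+\phi_\theta\in\mathcal N\}=0$ for every $h\in C(\Ob)$ and every probe. \emph{Almost every} means outside a negligible set.
\end{dfn}

This is a variant of the notion of cube null set; see \cite{Cs}. Probes can be chosen in $C_c^\infty(\Omega)$ with $\sum\|\phi_j\|_{C^j}<\infty$, and can be rescaled. Hence a negligible set contains no non-empty open subset of $C^k(\Ob)$, for any $0\le k\le\infty$.

\begin{prop}\label{prop:sard}
For almost every $h\in C(\Ob)$, all tame solutions of \eqref{eq:bvp} are regular.
\end{prop}

For smooth Fredholm maps, results of this kind can be found in \cite{J}. Here the space $\HH_u$ varies with $u$, and we have no implicit function theorem. We use instead a Lipschitz parametrization of the solutions, modeled on Minty's parametrization of a monotone graph.

\begin{proof}
Fix $h$, a probe, and $R\in\N$. Let $K:=\max_{\Ob\times[-R,R]}|\partial_sg|$, and define $\Pi_N:L^2(\Omega)\to\R^N$ by $\Pi_Nw:=(\int_\Omega w\phi_j\,\dd x)_{j\le N}$. Every tame $u$ satisfies, for some $N\in\N$,
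\begin{equation}\label{eq:N}
c_0Q_u[w,w]+N|\Pi_Nw|^2\ge(K+1)\|w\|_2^2,\quad\forall w\in\HH_u.
\end{equation}
Otherwise there would be counterexamples $w_N$ with $\|w_N\|_2=1$. They would be bounded in $\HH_u$, so a subsequence would converge in $L^2$ to a unit vector orthogonal to all $\phi_j$.

Fix $N$ and write $\Pi:=\Pi_N$. Let $\mathcal D$ be the set of pairs $(\theta,u)$ such that $u\in S_R(h+\phi_\theta)$ is tame, is not regular, and satisfies \eqref{eq:N}. As there are countably many pairs $(R,N)$, it suffices to show that the projection of $\mathcal D$ to $\Theta$ is a null set.

\smallskip
\textbf{Claim 1.} This projection is measurable.

The conditions $u\in S_R(h+\phi_\theta)$ and \eqref{eq:N} are closed in $\Theta\times C^1(\Ob)$, since \eqref{eq:N} can be tested on $C_c^\infty(\Omega)$. The numbers
\[
\lambda_i(u):=\inf_{\substack{W\subset C_c^\infty(\Omega)\\\dim W=i}}\ \max_{\substack{w\in W\\\|w\|_2=1}}H_u[w,w]
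\]
are upper semicontinuous in $u$. By the min-max principle for the closed form $H_u$, the function $u$ is tame if and only if $\lambda_i(u)\to\infty$. In that case it fails to be regular if and only if some $\lambda_i(u)$ is zero. So $\mathcal D$ is Borel, and its projection is analytic, hence measurable.

\smallskip
By Fubini's theorem we may now freeze the coordinates $\theta_j$, $j>N$. From now on $\theta$ denotes a point of $[-1,1]^N$, and $\mathcal D$ the corresponding slice. To $(\theta,u)\in\mathcal D$ we associate
\[
y:=\theta+N\Pi u\in\R^N.
\]
Let $(\tilde\theta,\tilde u)$ be a second element of $\mathcal D$, with associated point $\tilde y$, and let $w:=\tilde u-u$. We form $D$ and $E$ at $u$.

\smallskip
\textbf{Claim 2.} $|\tilde\theta-\theta|+E(w)^{1/2}\lesssim|\tilde y-y|$, uniformly on $\mathcal D$.

Subtracting the two equations gives
\begin{equation}\label{eq:diff}
D(w)[\psi]=(\tilde\theta-\theta)\cdot\Pi\psi,\quad\forall\psi\in X.
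\end{equation}
Taking $\psi=w$ and using \eqref{eq:mono}, we find
\begin{equation}\label{eq:energy}
c_0\big(Q_u[w,w]+\|w\|^p\big)-K\|w\|_2^2\le(\tilde\theta-\theta)\cdot\Pi w.
\end{equation}
Adding $N|\Pi w|^2$ to both sides and using \eqref{eq:N} yields $\|w\|_2^2\le(\tilde y-y)\cdot\Pi w$. Thus $\|w\|_2\lesssim|\tilde y-y|$. The same bound follows for $\tilde\theta-\theta=\tilde y-y-N\Pi w$, and then for $E(w)^{1/2}$ by \eqref{eq:energy}.

\smallskip
Let $\Sigma\subset\R^N$ be the set of all these points $y$; it is analytic, hence measurable. By Claim 2, $y$ determines $(\theta,u)$, and $y\mapsto\theta$ extends to a Lipschitz map $T:\R^N\to\R^N$. We have to show that $T(\Sigma)$ is a null set.

\smallskip
\textbf{Claim 3.} For every $y\in\Sigma$ there is $\nu\ne0$ such that $\nu\cdot(T(\tilde y)-T(y))=o(|\tilde y-y|)$ as $\tilde y\to y$ in $\Sigma$.

Take $v\ne0$ in the kernel of $H_u$, and set $\nu:=\Pi v$. Since $Q_u[v,v]\le K\|v\|_2^2$ and $c_0\le1$, \eqref{eq:N} shows that $\nu\ne0$. For $\psi\in C_c^\infty(\Omega)$, it follows from \eqref{eq:diff}, \eqref{eq:exp1} and $H_u[w,v]=0$ that
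\[
(\tilde\theta-\theta)\cdot\nu=(\tilde\theta-\theta)\cdot\Pi(v-\psi)+H_u[w,\psi-v]+o\big(E(w)^{1/2}\big).
\]
By Claim 2, $\limsup|(\tilde\theta-\theta)\cdot\nu|/|\tilde y-y|\lesssim\|v-\psi\|_\HH$. Letting $\psi\to v$ proves the claim.

\smallskip
Almost every $y\in\Sigma$ is both a density point of $\Sigma$ and a point of differentiability of $T$. At such a point, Claim 3 shows that the range of $\dd T(y)$ is orthogonal to $\nu$. The area formula now gives $|T(\Sigma)|\le\int_\Sigma|\det\dd T|\,\dd y=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ae}]
Let $u$ be a solution and $F:=g(\cdot,u)+h\in C^1(\Ob)$. On $Z_u$ we have $\nabla F=\nabla_xg(\cdot,u)+\nabla h$. So \eqref{eq:nonflat} and Theorem \ref{thm:compact} show that every solution is tame, and Proposition \ref{prop:sard} gives the first assertion. If $g$ is independent of $x$, then \eqref{eq:nonflat} holds on a $C^1$-neighborhood of $h(x)=\epsilon x_1$, for every $\epsilon>0$. This gives the second.
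\end{proof}

\section{Density of Morse functions}\label{sec:density}

Condition \eqref{eq:nonflat} is in general not dense, because an interior strict maximum of $h$ survives small perturbations. To prove Theorem \ref{thm:main}, we show that the solutions can be made to avoid the points where it fails.

Fix $h_0\in C_c^\infty(\R^n)$ and $\gamma\in(0,1)$. We look for $h$ with $\|h-h_0\|_\infty<2\gamma$. We assume $(g')$ throughout this section. This is no restriction in part (ii), where we can replace $g(x,s)$ by $g(x,\chi(s))$, with $\chi\in C_c^\infty(\R)$ equal to the identity on $[-R-1,R+1]$.

Fix a probe in $C_c^\infty(\Omega)$ such that all $\phi_\theta$ are smooth and satisfy $|\phi_\theta|+|\nabla\phi_\theta|\le\gamma$. Set
\[
\Lambda:=3+\|\nabla h_0\|_\infty+\sup\big\{|\nabla_xg(x,s)|:|g(x,s)|\le\|h_0\|_\infty+2\big\},
\]
and choose $\ell>0$ with $n\Lambda\ell<\gamma$. Let $\mathcal K$ be the set of continuous $k:\R^n\to\R$ such that $\|k\|_\infty<\gamma$ and, in the sense of distributions,
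\begin{equation}\label{eq:saw}
(-1)^{i+1}\partial_jk\ge\Lambda\quad\text{on }\{i\ell<x_j<(i+1)\ell\},\qquad\forall i\in\Z,\ 1\le j\le n.
\end{equation}
This set contains the sawtooth $-\Lambda\sum_j\dist(x_j,2\ell\Z)$. With the uniform metric it is an open subset of a complete metric space, and hence a Baire space. We write
\[
h_{k,\theta}:=h_0+k+\phi_\theta,\qquad F_{h,u}:=g(\cdot,u)+h,\qquad V:=\ell\Z^n\cap\Ob.
\]

\begin{lem}\label{lem:vertices}
Let $k\in\mathcal K$, $\theta\in\Theta$, and let $u$ solve \eqref{eq:bvp} with $h=h_{k,\theta}$. If $F_{h,u}$ has no zero in the finite set $V$, then $u$ is tame.
\end{lem}

\begin{proof}
We apply Theorem \ref{thm:compact}. Let $x\in Z_u$. If $F_{h,u}(x)\ne0$, then (a) holds. Otherwise $x\notin V$, so $x_j\notin\ell\Z$ for some $j$. Moreover $|g(x,u(x))|\le\|h_0\|_\infty+2$. Since $\nabla u(x)=0$, the gradient of the $C^1$-function $F_{h,u}-k$ has length at most $\Lambda-2$ at $x$. By \eqref{eq:saw}, $\pm\partial_jF_{h,u}\ge1$ near $x$ for one choice of sign, which is (b).
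\end{proof}

Fix $R>0$. For $h\in C(\Ob)$ and $j\ge1$ define
\[
d_j(h):=\inf\Big\{\max_{z\in I}|F_{h,u}(z)|\ :\ u\in S_R(h),\ I\subset V,\ \#I=j\Big\},
\]
with $\inf\emptyset=+\infty$. By Lemma \ref{lem:closed}, $d_j$ is lower semicontinuous, and the infimum is attained when it is finite. Thus $d_j(h)>0$ means that, for every $u\in S_R(h)$, the function $F_{h,u}$ has fewer than $j$ zeros in $V$.

\begin{lem}\label{lem:induction}
For all $R>0$, $\epsilon\in(0,1)$ and $j\ge1$, the set
\[
\mathcal U_j(R,\epsilon):=\big\{k\in\mathcal K:\ \PP\{\theta:d_j(h_{k,\theta})>0\}>1-\epsilon\big\}
\]
is open and dense in $\mathcal K$.
\end{lem}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The first assertion was proved in Section \ref{sec:nondeg}. By Baire's theorem, some $k\in\mathcal K$ belongs to $\mathcal U_1(R,1/N)$ for all integers $R,N\ge2$. For almost every $\theta$, the function $h=h_{k,\theta}$ then satisfies $d_1(h)>0$ for every $R$. So all its solutions are tame, by Lemma \ref{lem:vertices}. By Proposition \ref{prop:sard}, $h_{k,\theta}$ is regular for almost every $\theta$. This proves (i).

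For (ii), fix $R$ and a point $\theta$ with $d_1(h_{k,\theta})>0$. Let $k_\tau$ be the convolution of $k$ with a non-negative mollifier supported in the ball of radius $\tau$, and put $h':=h_0+k_\tau+\phi_{\theta'}$. There are $\tau>0$ and a neighborhood $U$ of $\theta$ with the following property: for $\theta'\in U$ and $u\in S_R(h')$, every zero $x\in\Ob$ of $F_{h',u}$ has a coordinate with $\dist(x_j,\ell\Z)>2\tau$. Indeed, otherwise we could let $\tau\to0$ and $\theta'\to\theta$, and Lemma \ref{lem:closed} would give $d_1(h_{k,\theta})=0$.

Near such a zero we still have $\pm\partial_jk_\tau\ge\Lambda$. Since also $\|k_\tau\|_\infty<\gamma$, the proof of Lemma \ref{lem:vertices} shows that all $u\in S_R(h')$ are tame. As $\PP(U)>0$, Proposition \ref{prop:sard} provides $\theta'\in U$ for which they are all regular. The corresponding $h'$ is smooth and $\|h'-h_0\|_\infty<2\gamma$.
\end{proof}

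\begin{proof}[Proof of Lemma \ref{lem:induction}]
Write $\mathcal U_j:=\mathcal U_j(R,\epsilon)$. Openness follows from the semicontinuity of $d_j$ and Fatou's lemma. For $j>\#V$ we have $\mathcal U_j=\mathcal K$. By downward induction, it suffices to show that $\mathcal U_{j+1}$ is contained in the closure of $\mathcal U_j$.

Let $k\in\mathcal U_{j+1}$ and $h_\theta:=h_{k,\theta}$. Choose $0<\delta<\gamma-\|k\|_\infty$ so small that
\begin{equation}\label{eq:prob}
\PP\{\theta:d_{j+1}(h_\theta)>\delta\}>1-\epsilon.
\end{equation}
We perturb $k$ by multiples of
\[
\beta_m(x):=\cos^{2m+1}(\pi x_1/\ell),\quad m\in\N.
\]
On each slab, $\beta_m$ is monotone in the direction prescribed by \eqref{eq:saw}. Hence $k+t\beta_m\in\mathcal K$ for $0<t<\delta$. Moreover $|\beta_m|=1$ on $V$, whereas $\beta_m\to0$ boundedly and almost everywhere. For large $m$, this perturbation changes the forcing term by $\pm t$ on $V$ and has almost no effect on the solutions.

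Let $\mathcal E$ be the set of $(\theta,t)\in\Theta\times(0,\infty)$ for which there is $u\in S_R(h_\theta)$ such that $F_{h_\theta,u}$ has no zero in $V$ and $|F_{h_\theta,u}(z)|=t$ for some $z\in V$.

\smallskip
\textbf{Claim 1.} For almost every $t>0$ we have $\PP\{\theta:(\theta,t)\in\mathcal E\}=0$.

By Lemma \ref{lem:closed}, $\mathcal E$ is a countable union of compact sets, hence measurable. For almost every $\theta$, all solutions for which $F_{h_\theta,u}$ has no zero in $V$ are regular, by Lemma \ref{lem:vertices} and Proposition \ref{prop:sard}. They are isolated by Theorem \ref{thm:nondeg}, so there are at most countably many of them. For such $\theta$, the set $\{t:(\theta,t)\in\mathcal E\}$ is at most countable. The claim follows from Fubini's theorem.

\smallskip
\textbf{Claim 2.} If $0<t<\delta<d_{j+1}(h_\theta)$ and $(\theta,t)\notin\mathcal E$, then $d_j(h_\theta+t\beta_m)>0$ for all large $m$.

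Otherwise, along a subsequence, there are $u_m\in S_R(h_\theta+t\beta_m)$ and a fixed $I\subset V$ with $\#I=j$ such that
\[
g(z,u_m(z))+h_\theta(z)+t\beta_m(z)=0,\quad\forall z\in I.
\]
By Lemma \ref{lem:closed} we may assume that $u_m\to u\in S_R(h_\theta)$ uniformly. Then $|F_{h_\theta,u}|=t$ on $I$. Since $(\theta,t)\notin\mathcal E$, the function $F_{h_\theta,u}$ must vanish at some $z'\in V$, and $z'\notin I$ because $t>0$. The set $I\cup\{z'\}$ shows that $d_{j+1}(h_\theta)\le t$, a contradiction.

\smallskip
Take $t\in(0,\delta)$ as in Claim 1. By \eqref{eq:prob}, Claim 2 and Fatou's lemma, $k+t\beta_m\in\mathcal U_j$ for large $m$. Since $t$ can be arbitrarily small, the proof is complete.
\end{proof}

\section{Morse homology and the number of solutions}\label{sec:homology}

\begin{proof}[Proof of Theorem \ref{thm:homology}]
The critical points in $f_h^{-1}([a,b])$ form a compact set by the Cerami condition, and they are isolated by Theorem \ref{thm:nondeg}. So there are finitely many. The Morse relations for $C^1$-functionals under the Cerami condition (see \cite[Chapter 3]{PAO}) give the stated identity with $\sum_{i,j}\dim C_j(f_h,u_i;\Z_2)\,t^j$ on the left. By Corollary \ref{cor:groups}, this sum equals $\sum_it^{m(u_i)}$.

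For the last assertion we quote the abstract construction of \cite[Section 2]{ACS}, which is based on \cite{AM}. It applies to a Morse function with finite indices which satisfies the Cerami condition, on a Banach space with $C^2$ partitions of unity. For a generic gradient-like vector field, counting connecting orbits modulo two defines a boundary operator on the $\Z_2$-vector space generated by the critical points above the level $a$. The resulting homology is the singular homology of the space relative to the open sublevel set at $a$. Here $f_h$ is a Morse function with finite indices by Section \ref{sec:nondeg}. The space $X$ has $C^2$ partitions of unity because it is separable and $\|\cdot\|^p$ is of class $C^2$.
\end{proof}

\begin{rmk}
As $\dd f_h$ is of class $(S)_+$, the Cerami condition holds whenever Cerami sequences are bounded. This is so for every $h$ if $q<p-2$, since $f_h$ is then coercive. It is also so for the $p$-Laplacian with $g=|s|^{r-2}s$, $p<r<p^*$, as one sees from $f_h(u)-\frac1r\dd f_h(u)[u]$. In both cases Theorem \ref{thm:homology} applies to a dense set of $h$. In the first, use Theorem \ref{thm:main}(ii) and the a priori bound on solutions; in the second, use Theorem \ref{thm:main}(i).
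\end{rmk}

\begin{proof}[Proof of Corollary \ref{cor:fredholm}]
The function $g=\lambda|s|^{p-2}s$ satisfies $(g)$. The map $\dd f_0$ is odd, $(p-1)$-homogeneous, of class $(S)_+$, and vanishes only at $0$. Hence $\|\dd f_0(u)\|\gtrsim\|u\|^{p-1}$. By (R1), the solutions are uniformly bounded when $h$ ranges in a bounded subset of $C(\Ob)$. Theorem \ref{thm:main}(ii) therefore gives a dense set of smooth regular $h$. For each of them the solution set is compact and discrete, hence finite. On a large ball, $\dd f_h$ has the same degree as $\dd f_0$, and this degree is odd by Borsuk's theorem \cite{Sk}. By Corollary \ref{cor:groups}, each solution contributes $\pm1$.
\end{proof}

\section{Failure of the Sard--Smale theorem}\label{sec:baire}

In this section $\Psi(\xi)=\frac1p|\xi|^p$, $g(x,s)=s$ and $p':=\frac p{p-1}$. The functional $f_h$ is defined, coercive and weakly lower semicontinuous for every $h\in X^*$. The point is that an $L^r$-small change of $h$ can make any solution unstable.

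\begin{lem}\label{lem:flat}
Let $u$ solve \eqref{eq:model} with $h\in C(\Ob)$, and let $2\le r<\infty$. There are pairs $(\tilde h,\tilde u)\in C(\Ob)\times X$, arbitrarily close to $(h,u)$ in $L^r\times X$, such that $\tilde u$ is a regular solution for $\tilde h$ with $m(\tilde u)\ge1$.
\end{lem}

\begin{proof}[Proof of Theorem \ref{thm:baire}]
The regular forcing terms are dense in $Y$ by Theorem \ref{thm:main}. Each has finitely many solutions, because its solution set is compact and discrete.

Let $\mathcal G_N$ be the interior in $Y$ of the set of $h$ with at least $N$ solutions. We show by induction that $\mathcal G_N$ is dense, which proves the theorem. By minimization, $\mathcal G_1=Y$.

Assume that $\mathcal G_N$ is dense, and let $U\subset Y$ be open and non-empty. Pick a regular $h\in U\cap\mathcal G_N$ and distinct solutions $u_1,\dots,u_N$, with $u_1$ a global minimizer. By \eqref{eq:lyap}, a regular solution of positive index is not a local minimizer. So $m(u_1)=0$, and \eqref{eq:lyap} gives $f_h(u_1+w)-f_h(u_1)\gtrsim\|w\|^p$ for small $w$.

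Choose small disjoint closed balls $D_i\subset X$ centered at $u_i$. By the last inequality and Corollary \ref{cor:groups}, there is an open neighborhood $U'\subset U$ of $h$ such that, for all $h'\in U'$:
\begin{itemize}
\item the minimum of $f_{h'}$ on $D_1$ is attained at an interior point;
\item $f_{h'}$ has a critical point in each of $D_2,\dots,D_N$.
\end{itemize}
Lemma \ref{lem:flat} gives $\tilde h\in U'$ and a regular solution $\tilde u$ of positive index in the interior of $D_1$. As $\tilde u$ is not a local minimizer, a small closed ball $D_0\subset D_1$ around it satisfies $\inf_{D_0}f_{\tilde h}>\min_{D_1}f_{\tilde h}$. For $h'$ near $\tilde h$ this inequality persists, and $D_0$ contains a critical point of $f_{h'}$ by Corollary \ref{cor:groups}. Thus $D_1$ contains two critical points of $f_{h'}$, and $\tilde h\in U\cap\mathcal G_{N+1}$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:flat}]
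Put $F:=u+h$. Replacing $(h,u)$ by $(-h,-u)$ if necessary, we may assume that $u$ attains its maximum $M$ at a point $x_0\in\Omega$. Write $B_\rho:=B_\rho(x_0)$. For small $\rho$, the function $\rho^{-p'}(M-u(x_0+\rho\,\cdot))$ is non-negative on the ball of radius $3$, vanishes at the origin, and has $p$-Laplacian bounded by $\|F\|_\infty$. Serrin's Harnack inequality \cite{Se} bounds it on the unit ball by some $C_0>0$ independent of $\rho$. That is,
\[
0\le M-u\le C_0\rho^{p'}\quad\text{on }B_\rho.
\]
Set $K_0:=n(2^{p'}C_0p')^{p-1}$ and $K:=K_0+\|F\|_\infty$. Let $v$ minimize on $X$ the convex functional
\[
v\mapsto\frac1p\|v\|^p-\int_\Omega Fv\,\dd x+K\int_{B_\rho}|v-M|\,\dd x.
\]
Then $-\Delta_pv=F-K\zeta$, where $|\zeta|\le1$, $\zeta=0$ outside $B_\rho$, and $\zeta=\operatorname{sign}(v-M)$ on $B_\rho\cap\{v\ne M\}$. As $\rho\to0$, we have $F-K\zeta\to F$ in $L^r$. By (R2) and uniqueness, $v\to u$ in $C^1(\Ob)$.

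\smallskip
\textbf{Claim.} $v=M$ on $B_{\rho/2}$.

We have $\zeta\le0$ where $v<u$, and $\zeta\ge0$ where $v>u+C_0\rho^{p'}$. Weak comparison on these two sets gives $u\le v\le u+C_0\rho^{p'}$. Hence $|v-M|\le C_0\rho^{p'}$ on $\overline B_\rho$. For $y\in B_{\rho/2}$ let $b(x):=2^{p'}C_0|x-y|^{p'}$. Then $\Delta_pb=K_0$, and $|v-M|\le b$ on $\partial B_\rho$. On $B_\rho\cap\{v>M+b\}$,
\[
-\Delta_pv=F-K\le-K_0=-\Delta_p(M+b).
\]
Comparison gives $v\le M+b$ on $B_\rho$, and in the same way $v\ge M-b$. So $v(y)=M$, as claimed.

\smallskip
Fix a small $\rho$. We approximate $F-K\zeta$ in $L^r$ by uniformly bounded continuous functions $F'$. By Theorem \ref{thm:main} with $g=0$, we can choose them so that the solution $v'\in X$ of $-\Delta_pv'=F'$ is tame. Again $v'\to v$ in $C^1(\Ob)$. Fix a non-zero $\psi\in C_c^\infty(B_{\rho/2})$. By the claim $Q_v[\psi,\psi]=0$, so $Q_{v'}[\psi,\psi]<\frac12\|\psi\|_2^2$ for a close enough approximation.

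For $t>0$, the function $\tilde u:=tv'$ is tame and solves \eqref{eq:model} with the continuous forcing term $\tilde h:=t^{p-1}F'-tv'$. Moreover
\[
H_{\tilde u}[w,w]=t^{p-2}Q_{v'}[w,w]-\|w\|_2^2.
\]
Since $v'$ is tame, the spectrum of $Q_{v'}$ in $L^2$ is discrete. Choose $t$ close to $1$ with $t^{2-p}$ outside this spectrum. Then $\tilde u$ is regular and $H_{\tilde u}[\psi,\psi]<0$, as required.
\end{proof}

\end{document}
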